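# Overlapping Higgs Resonances and the LHC Tau-Pair Limits in the MSSM with Explicit CP Violation

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We extend the treatment of the LHC $H_i\to\tau^+\tau^-$ limits in `CPsuperH2.3` to Higgs bosons whose resonances overlap arbitrarily. For two states we give the integrated rate in closed form. For any number of states we prove that interference cannot reduce the rate below $1-\epsilon^2$ times the incoherent sum of cross sections times branching ratios. Here $\epsilon$ measures the mismatch between production and decay couplings, and the constant is optimal. For $b\bar b\to H_{2,3}\to\tau^+\tau^-$ in the MSSM near the decoupling limit, $\epsilon^2\lesssim10^{-4}$ for any $H$–$A$ mixing. This contradicts the strong suppression that produces the unexcluded "bay" of the $M_{h_1}^{125}({\rm CPV})$ benchmark scenario. We trace that suppression to a normalization factor missing from the interference-factor prescription. We also give optimal two-sided bounds for gluon fusion, and a bound that keeps the full momentum dependence of the propagators.

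## 1 Introduction

The minimal supersymmetric extension of the Standard Model (MSSM) contains three neutral Higgs bosons. Complex soft parameters mix them into states $H_{1,2,3}$ of indefinite CP parity. When $H_1$ resembles the observed boson, $H_2$ and $H_3$ are nearly degenerate, and at large $\tan\beta$ they are constrained mainly by searches for tau pairs.

`CPsuperH2.3` [1] applies these searches by adding $\sigma(pp\to H_iX)\,B(H_i\to\tau\tau)$ over the states within the experimental mass resolution. Its authors restrict this treatment to resonances that do not overlap strongly. Otherwise one needs the full propagator matrix [2–5], which is usually integrated numerically.

The current way of including overlap in the limits is due to Fuchs and Weiglein [6–8]. It multiplies each $\sigma\times B$ by an interference factor $1+\eta$. Values of $\eta$ down to about $-98\%$ have been reported for $b\bar b\to\tau^+\tau^-$ [9], and the resulting loss of sensitivity is the characteristic feature of the $M_{h_1}^{125}({\rm CPV})$ benchmark scenario [10]. That scenario has been re-evaluated with the same prescription [11] and used by CMS [12].

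The new results of this paper are as follows. Section 2 gives the optimal lower bound on the rate for any number of overlapping states, and a closed formula for two states. Section 3 applies them to $b$-quark and gluon fusion. It shows that the sum used in [1] remains a lower bound on the $b\bar b$-induced rate, to very high accuracy, for any overlap. Section 4 shows that the prescription of [8–10] underestimates the rate by a factor that diverges when the two poles coalesce. Section 5 summarizes, and the proofs are in the Appendices.

Several ingredients are known in other fields. Non-orthogonal resonance states have enhanced residues [13], their partial widths add up to more than the pole width [14], and cross sections nevertheless stay regular when poles coalesce [15]. The Lyapunov equation used below is standard, and one step of our proof follows the idea of Mazur's inequality [16]. We have not found the bounds, or their consequence for the Higgs searches, in the literature.

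## 2 The Rate for Overlapping Higgs Bosons

### 2.1 Coupled-Channel Rate

Consider $n$ neutral scalars with masses close to $M$ and propagator matrix [2, 3]

$$
D(s)=\left(s-{\cal M}^2+iG\right)^{-1}.\tag{1}
$$

The dispersive part ${\cal M}^2$ and the absorptive part $G$ are real and symmetric, and $G$ is positive definite. We work in the basis $H_i$ in which ${\cal M}^2$ is diagonal. It is reached by the *orthogonal* mixing matrix $O$ of `CPsuperH`, and in it $G_{ii}=M\Gamma_i$.

Let $F$ be the part of $G$ due to the observed final state, summed over spins. Let $P=\sum vv^\dagger$ be formed from the production amplitudes $v_i$, summed over initial states and normalized so that $P_{ii}=\sigma(pp\to H_iX)$. Both matrices are positive semidefinite. The resonant rate is

$$
\sigma(P,F)=\frac1\pi\int_{-\infty}^{\infty}ds\;{\rm Tr}\left[F\,D(s)\,P\,D^\dagger(s)\right].\tag{2}
$$

As in the usual narrow-width approximation, we assume $\Gamma_i\ll M$ and hold the four matrices fixed across the resonance region. We assume nothing about the ratio of the mass splittings to the widths. Section 3.3 treats the momentum dependence.

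We compare (2) with

$$
\sigma_{\rm inc}=\sum_i\frac{P_{ii}F_{ii}}{G_{ii}}\,,\qquad\quad
\sigma_0=\frac{{\rm Tr}P\;{\rm Tr}F}{{\rm Tr}\,G}\,.\tag{3}
$$

The first is the sum of $\sigma\times B$ used in [1]. The second contains only traces, so it does not depend on how the $n$ states mix among themselves.

The integral (2) equals ${\rm Tr}\,FX$, where $X$ is the unique solution of

$$
\frac i2\,[{\cal M}^2,X]+\frac12\,\{G,X\}=P\,.\tag{4}
$$

The trace of (4) gives ${\rm Tr}\,GX={\rm Tr}P$. Interference therefore redistributes events among the decay channels without changing their total number.

### 2.2 Lower Bound for Any Number of States

Suppose that, as matrices,

$$
\lambda_-F\le P\le\lambda_+F\,,\qquad 0<\lambda_-\le\lambda_+\,,\qquad
\epsilon\equiv\frac{\sqrt{\lambda_+}-\sqrt{\lambda_-}}{\sqrt{\lambda_+}+\sqrt{\lambda_-}}\,.\tag{5}
$$

Our main result is that, if $P$ and $F$ are real, then for every $n$, ${\cal M}^2$ and $G$,

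$$
\boxed{\ \sigma\ \ge\ (1-\epsilon^2)\,\max\left(\sigma_{\rm inc},\,\sigma_0\right)\ }\tag{6}
$$

For no value of $\epsilon$ can the constant be improved. In particular, **interference is never destructive when $P$ is proportional to $F$.**

If absorptive vertex corrections make $P$ or $F$ complex, (6) holds with $1-\epsilon^2$ replaced by $(1-\epsilon)/(1+\epsilon)$. These statements and (4) are proved in Appendix A.

### 2.3 Closed Form for Two States

For the pair $H_{2,3}$, define

$$
x=\frac{M_{H_3}^2-M_{H_2}^2}{G_{22}+G_{33}}\,,\qquad
\rho=\frac{G_{23}}{\sqrt{G_{22}G_{33}}}\,,\qquad
\widehat A=A_{23}-\frac{G_{23}}2\left(\frac{A_{22}}{G_{22}}+\frac{A_{33}}{G_{33}}\right),\tag{7}
$$

with $A=P,F$. For real $F$ and any Hermitian $P$, Appendix B gives

$$
\sigma=\sigma_{\rm inc}+\frac{4\,\widehat F\;{\rm Re}\big[(1+ix)\,\widehat P\,\big]}{(G_{22}+G_{33})\,(1+x^2-\rho^2)}\,.\tag{8}
$$

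Equation (8) replaces the incoherent sum of [1]. It needs no integration and no complex diagonalization, and it is regular everywhere because $\rho^2<1$. Apart from masses, widths and couplings, its only input is the absorptive self-energy $G_{23}$, which is given in [3].

## 3 LHC Limits

We assume that $H_1$ is separated from $H_{2,3}$ by many widths. The $\tau^+\tau^-$ channel is not affected by interference with the continuum [17], so we consider the resonant signal alone.

Introduce $h=\cos\beta\,\phi_1+\sin\beta\,\phi_2$ and $H=\sin\beta\,\phi_1-\cos\beta\,\phi_2$. The threshold-corrected Yukawa couplings of `CPsuperH` [18] can then be written, for $f=b,\tau$, as

$$
g^S_{H_i\bar ff}-i\,g^P_{H_i\bar ff}=O_{hi}+\xi_f\,(O_{Hi}+iO_{ai})\,,\qquad
\xi_f=\frac{\tan\beta-\Delta_f}{1+\Delta_f\tan\beta}\,,\tag{9}
$$

where $\Delta_f$ is complex. We set $\cos\theta=|g_{H_1VV}|=|O_{h1}|$ and $t=\tan\theta$, and assume $t<|\xi_\tau|$. With $v_\tau^2=1-4m_\tau^2/M^2$, the decay matrix is

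$$
F_{ij}\propto v_\tau^2\,g^S_{H_i\bar\tau\tau}\,g^S_{H_j\bar\tau\tau}+g^P_{H_i\bar\tau\tau}\,g^P_{H_j\bar\tau\tau}\,.\tag{10}
$$

### 3.1 $b$-Quark Fusion

As in [1], we take $P_{ij}\propto g^S_{H_i\bar bb}\,g^S_{H_j\bar bb}+g^P_{H_i\bar bb}\,g^P_{H_j\bar bb}$, which is real. To bound $\epsilon$, take a real unit vector $(y_2,y_3)$ and put

$$
u=\sum_iy_iO_{hi}\,,\qquad z=\sum_iy_i\,(O_{Hi}+iO_{ai})\,.
$$

Orthogonality of $O$ gives $u^2+|z|^2=1$ and $u^2\le\sin^2\theta$, so $w=u/z$ obeys $|w|\le t$.

Up to constant factors, $y^TPy=|u+\xi_bz|^2$, while $y^TFy$ lies between $v_\tau^2|u+\xi_\tau z|^2$ and $|u+\xi_\tau z|^2$. Moreover,

$$
\left|\frac{1+w/\xi_b}{1+w/\xi_\tau}-1\right|\le e\equiv
\frac{t}{1-t/|\xi_\tau|}\;
\frac{|\Delta_b-\Delta_\tau|\,(1+\tan^2\beta)}{|\tan\beta-\Delta_b|\,|\tan\beta-\Delta_\tau|}\,,\tag{11}
$$

where the last fraction is $|1/\xi_b-1/\xi_\tau|$. For $e<1$, condition (5) therefore holds with $\sqrt{\lambda_+/\lambda_-}=(1+e)/[(1-e)v_\tau]$. Hence

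$$
\epsilon\le e+\frac{1-v_\tau}{1+v_\tau}\ \simeq\ t\,|\Delta_b-\Delta_\tau|+\frac{m_\tau^2}{M^2}\,.\tag{12}
$$

Consider, for example, the range

$$
\tan\beta\ge5\,,\quad t\le0.2\,,\quad M\ge200~{\rm GeV}\,,\quad
|\Delta_b|,\ |\Delta_\tau|,\ |\Delta_b-\Delta_\tau|\le0.05\,.
$$

Throughout it $\epsilon<0.0114$, and (6) becomes

$$
\sigma(b\bar b\to H_{2,3}\to\tau^+\tau^-)\ \ge\ \left(1-1.3\times10^{-4}\right)\max(\sigma_{\rm inc},\sigma_0)\,.\tag{13}
$$

This holds for all CP phases, all $H$–$A$ mixings and all additional decay channels.

The reason is that $b$ and $\tau$ couple to the same complex field $H+ia$. Rotating $H$ into $a$ only rephases this field, and the spin-summed rate is insensitive to the phase.

If $\Delta_b=\Delta_\tau$ and $m_\tau$ is neglected, $P\propto F$ holds even for the full $3\times3$ matrices. This covers the CP-violating type-II two-doublet model with all three states overlapping.

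### 3.2 Gluon Fusion and Two-Sided Bounds

For gluon fusion, $P_{ij}\propto S_i^gS_j^{g*}+P_i^gP_j^{g*}$ in terms of the scalar and pseudoscalar form factors. This matrix need not be close to a multiple of $F$, but $F$ is close to a multiple of the unit matrix. The estimates of Section 3.1 show that its eigenvalues $f_\pm$ obey

$$
\frac{f_-}{f_+}\ge v_\tau^2\cos^2\theta\left(\frac{|\xi_\tau|-t}{|\xi_\tau|+t}\right)^2.\tag{14}
$$

Define

$$
r=\frac{|\rho|}{\sqrt{1+x^2}}\,,\qquad B=\frac{2\,\lambda_{\min}(G)}{{\rm Tr}\,G}\,.
$$

The quantity $B$ is at least the branching fraction into channels that contribute a multiple of the unit matrix to $G$, as $b\bar b$ and $\tau^+\tau^-$ do in the decoupling limit. For $F\propto\mathbf 1$, Appendix B proves the following.

- **Any production mechanism, including gluon fusion:**
$$
\frac1{2-B}\le\frac1{1+r}\le\frac{\sigma}{\sigma_{\rm inc}}\le\frac1{1-r}\le\frac1B\,.\tag{15}
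$$
These bounds are optimal. Interference can never remove more than half of the signal.

- **$b$-quark fusion in the decoupling limit, where $P\propto\mathbf 1$:**
$$
1\le\frac\sigma{\sigma_{\rm inc}}=\frac1{1-r^2}\le\frac1{B(2-B)}\,.\tag{16}
$$

For general $F$, the lower bounds in (15) are multiplied by $f_-/f_+$ and the upper bounds by $f_+/f_-$.

### 3.3 Full Momentum Dependence

The absence of a suppression is not an effect of the narrow-width approximation. Write the exact inverse propagator in the basis $(h;H,a)$ as

$$
{\cal K}(s)=\begin{pmatrix}d&k^T\\k&{\cal K}_2\end{pmatrix},\qquad
{\cal K}_2-\frac{kk^T}d\equiv s-{\cal H}(s)\,,\qquad\kappa=\frac{\|k\|}{|d|}\,.
$$

For massless fermions with the couplings (9), the spin-summed $b\bar b\to\tau^+\tau^-$ cross section is a kinematic factor times $\|T\|^2={\rm Tr}\,TT^\dagger$, where

$$
T=V_\tau\,{\cal K}^{-1}V_b^T\,,\qquad
V_f=\begin{pmatrix}1&\xi_f&i\xi_f\\1&\xi_f^*&-i\xi_f^*\end{pmatrix}.
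$$

Let $s_{2,3}(s)$ be the eigenvalues of ${\cal H}(s)$, so that the complex poles solve $s=s_a(s)$. At every $s$ with $\kappa<|\xi_b|,|\xi_\tau|$, Appendix B gives

$$
\frac{\|T\|}2\ \ge\ (|\xi_b|-\kappa)(|\xi_\tau|-\kappa)
\left[\sum_{a=2,3}\frac1{|s-s_a(s)|^2}\right]^{1/2}-\frac1{|d|}\,.\tag{17}
$$

Here $\kappa$ measures the small mixing with $h$. The last term is $h$ exchange, whose relative size on resonance is $\Gamma/(M|\xi_b\xi_\tau|)$.

Up to these corrections, the line shape lies above the incoherent sum of two Breit–Wigner terms with *unmixed* couplings. Since (17) holds at each $s$, it survives convolution with parton luminosities and detector resolution.

## 4 Interference Factors and the $M_{h_1}^{125}({\rm CPV})$ Scenario

References [7–10] use the eigenvectors $z_a$ of the complex symmetric matrix ${\cal M}^2-iG$. These are normalized by $z_a^Tz_b=\delta_{ab}$ and form the rows of the $\widehat{\mathbf Z}$ matrix. With poles $s_a=m_a^2-i\gamma_a$,

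$$
D=\sum_az_az_a^T\,b_a\,,\qquad b_a=\frac1{s-s_a}\,.\tag{18}
$$

For two states, $z_3$ is $z_2$ rotated by $90^\circ$, so both have the same norm

$$
{\cal N}=z_a^\dagger z_a\ge1\,.
$$

Its square is the Petermann factor [13], which diverges when the poles coalesce.

Equations (1) and (2) of [10] define the rescaled rate

$$
\sigma_{\rm resc}=(1+\eta)\sum_a\sigma_aB_a\,,\qquad1+\eta=\frac{\sigma_{\rm coh}}{\sigma_{\rm incoh}}\,.\tag{19}
$$

Here $\sigma_{\rm coh}$ and $\sigma_{\rm incoh}$ come from adding the two terms of (18) coherently and incoherently. The production cross sections and the partial widths both include $\widehat{\mathbf Z}$ factors, so

$$
\sigma_a=z_a^TPz_a^*\,,\qquad B_a=\frac{z_a^\dagger Fz_a}{z_a^\dagger Gz_a}\,.
$$

Equation (19) would be correct if $\sum_a\sigma_aB_a$ were equal to $\sigma_{\rm incoh}$, but it is not. The imaginary part of $z_a^\dagger({\cal M}^2-iG)z_a=s_a{\cal N}$ gives

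$$
z_a^\dagger Gz_a={\cal N}\gamma_a\,.\tag{20}
$$

The partial widths thus add up to ${\cal N}$ times the pole width (compare [14]). It follows that

$$
\sigma_{\rm incoh}=\sum_a\frac{(z_a^TPz_a^*)(z_a^\dagger Fz_a)}{\gamma_a}={\cal N}\sum_a\sigma_aB_a\,.
$$

Since $\sigma_{\rm coh}=\sigma$, we obtain, for any $P$ and $F$,

$$
\boxed{\ \sigma_{\rm resc}=\frac{\sigma}{\cal N}\ }\tag{21}
$$

In the decoupling limit the mechanism is simple. The incoherent sum carries ${\cal N}^2$, one power from each vertex, and the large negative $\eta$ cancels this enhancement. The product $\sigma_aB_a$ carries only one power, because the other cancels in the branching ratio. Multiplying by $1+\eta$ therefore removes one power too many.

One might instead compute $\eta$ with the summed partial widths ${\cal N}\gamma_a$ in the propagators. This does not repair the prescription. For $P,F\propto\mathbf 1$, Appendix C shows that with either choice of widths

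$$
\sigma_{\rm resc}\le\frac\sigma{\cal N}\,,\qquad1+\eta\ge\frac1{{\cal N}^2}\,,\qquad\text{and hence}\qquad
\frac{\sigma}{\sigma_{\rm resc}}\ge\frac1{\sqrt{1+\eta}}\,.\tag{22}
$$

The expansion (18) is correct, and amplitude-level calculations that use it with the pole widths are unaffected.

As an illustration, take $P,F\propto\mathbf 1$, $G_{22}=G_{33}=g$ and $x>\rho>0$. Then $\gamma_{2,3}=g$ and ${\cal N}^2=x^2/(x^2-\rho^2)$. Table 1 lists values from (16) and (21). As the poles approach each other the true rate hardly changes, whereas the rescaled rate falls to zero.

**Table 1:** *The true and rescaled rates for $\rho=0.2$, with pole widths used in $\eta$.*

| $x$ | ${\cal N}$ | $1+\eta$ | $\sigma_{\rm resc}/\sigma_{\rm inc}$ | $\sigma/\sigma_{\rm inc}$ |
|---|---|---|---|---|
| 1 | 1.02 | 0.98 | 1.00 | 1.020 |
| 0.4 | 1.15 | 0.78 | 0.90 | 1.036 |
| 0.25 | 1.67 | 0.37 | 0.62 | 1.039 |
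| 0.204 | 5.07 | 0.04 | 0.20 | 1.040 |
| $\to0.2$ | $\infty$ | 0 | 0 | 1.040 |

In the $M_{h_1}^{125}({\rm CPV})$ scenario, the unexcluded bay is the region where $1+\eta\lesssim0.3$, with a minimum of $0.04$ [10]. Equation (22) then indicates that **the true rate exceeds the adopted one by a factor of at least about 1.8 throughout the bay, and at least about 5 at its centre.**

There is independent evidence that ${\cal N}$ is this large. For $P\propto\mathbf 1$, $\sigma_a$ is ${\cal N}$ times its unmixed value. In a similar scenario, [8] finds the individual cross sections enhanced by factors above 5 in the region of resonant mixing.

The factors 1.8 and 5 assume the two-state decoupling limit and partial widths consistent with $G$. They also ignore the finite integration window used for $\eta$ in [10], which omits about 6% of a Breit–Wigner peak.

The bound (6) does not rely on this reconstruction of the published calculation. Wherever $(1-\epsilon^2)\,\sigma_0$ exceeds the experimental limit, the point is excluded whatever the $H$–$A$ mixing. CP phases can still move the exclusion contour through $\Delta_b$ and the total widths, which enter $\sigma_0$. They cannot open a gap in it through $H_2$–$H_3$ interference.

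## 5 Summary

We have removed the restriction to non-overlapping resonances from the `CPsuperH2.3` treatment of the LHC tau-pair limits. Equation (8) gives the two-state narrow-width rate for any overlap, and (6) is the optimal lower bound for any number of states. In $b$-quark fusion near the decoupling limit, destructive interference is at most of order $10^{-4}$. In any production channel it removes at most half of the signal, up to the factor (14).

The strong suppression found with the interference-factor prescription arises from the missing factor ${\cal N}$ in (21). The associated bay in the $M_{h_1}^{125}({\rm CPV})$ scenario is therefore not a physical interference effect. All our results are analytic, and we have not recomputed the exclusion contour. That requires evaluating (8) on the benchmark grid.

## Appendix A: Proof of the Lower Bound

**The matrix equation.** Let ${\cal H}={\cal M}^2-iG$ and $X=\pi^{-1}\int ds\,DPD^\dagger$. From ${\cal H}D=sD-1$ we have

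$$
{\cal H}\,DPD^\dagger-DPD^\dagger\,{\cal H}^\dagger=DP-PD^\dagger\,.
$$

Since $G>0$, $D$ is analytic in the closed upper half-plane, and it behaves as $1/s$ at infinity. Symmetric integration therefore gives $\int ds\,D=-i\pi$. Hence ${\cal H}X-X{\cal H}^\dagger=-2iP$, which is (4).

Multiplying (4) by $X$ and taking the trace gives

$$
{\rm Tr}\,XP={\rm Tr}\,GX^2\,.\tag{A.1}
$$

This shows that the Hermitian solution is unique.

**Positivity of the interference.** Regard $\sigma$ as a bilinear form on Hermitian matrices. Let $N$ be either of the bilinear forms in (3), and put $I=\sigma-N$.

For any Hermitian $A$, not necessarily positive, let $X$ solve (4) with source $A$. Define

$$
Y={\rm diag}(A_{ii}/G_{ii})\quad\text{if }N=\sigma_{\rm inc}\,,\qquad\quad
Y=\frac{{\rm Tr}A}{{\rm Tr}\,G}\,\mathbf 1\quad\text{if }N=\sigma_0\,.
$$

In both cases $[Y,{\cal M}^2]=0$ and ${\rm Tr}\,YA={\rm Tr}\,GY^2=N(A,A)$. Multiplying (4) by $Y$ and taking the trace removes the commutator, so $\frac12{\rm Tr}\,G\{X,Y\}=N(A,A)$. Together with (A.1), this gives

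$$
I(A,A)={\rm Tr}\,G\,(X-Y)^2\ge0\,.\tag{A.2}
$$

This proves (6) for $\lambda_+=\lambda_-$.

We need three further properties:

- $N$ is symmetric, and $N(A,A)\ge0$ for all Hermitian $A$.
- $\sigma(A,C)\ge0$ when $A,C\ge0$, as is evident from (2).
- $\sigma$ is symmetric on real matrices. Since $D^T=D$, transposition turns ${\rm Tr}[CDAD^\dagger]$ into ${\rm Tr}[ADCD^\dagger]$.

**Real $P$ and $F$.** Put $A=P-\lambda_-F\ge0$ and $C=\lambda_+F-P\ge0$. Then

$$
(\lambda_+-\lambda_-)F=A+C\,,\qquad(\lambda_+-\lambda_-)P=\lambda_+A+\lambda_-C\,.
$$

With $W_\pm=\sqrt{\lambda_+}\,A\pm\sqrt{\lambda_-}\,C$, every symmetric bilinear form $Q$ satisfies, for either sign,

$$
(\lambda_+-\lambda_-)^2\,Q(P,F)=Q(W_\pm,W_\pm)+\left(\sqrt{\lambda_+}\mp\sqrt{\lambda_-}\right)^2Q(A,C)\,.\tag{A.3}
$$

Take $Q=I$ with the upper sign. Using (A.2) and $I(A,C)=\sigma(A,C)-N(A,C)\ge-N(A,C)$,

$$
(\lambda_+-\lambda_-)^2\,I(P,F)\ge-\left(\sqrt{\lambda_+}-\sqrt{\lambda_-}\right)^2N(A,C)\,.
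$$

Take $Q=N$ with the lower sign:

$$
(\lambda_+-\lambda_-)^2\,N(P,F)\ge\left(\sqrt{\lambda_+}+\sqrt{\lambda_-}\right)^2N(A,C)\,.
$$

Combining the two gives $I(P,F)\ge-\epsilon^2N(P,F)$, which is (6).

**Optimality.** Take $n=2$, $G=g\mathbf 1$ and

$$
P=p\begin{pmatrix}1&\epsilon\\\epsilon&1\end{pmatrix},\qquad
F=f\begin{pmatrix}1&-\epsilon\\-\epsilon&1\end{pmatrix},\qquad 2f\le g\,.
$$

Then (5) holds with this value of $\epsilon$, and $\sigma_{\rm inc}=\sigma_0=2pf/g$. Equation (8) gives $\sigma/\sigma_{\rm inc}=1-\epsilon^2/(1+x^2)$, which tends to $1-\epsilon^2$ as $x\to0$.

**Complex $P$ or $F$.** Positivity of $\sigma$ and (A.2) give

$$
\sigma(P,F)\ge\lambda_-\,\sigma(F,F)\ge\lambda_-N(F,F)\,,\qquad
\sigma(P,F)\ge\frac{\sigma(P,P)}{\lambda_+}\ge\frac{N(P,P)}{\lambda_+}\,.
$$

Multiplying these and applying the Cauchy–Schwarz inequality to $N$, we find

$$
\sigma(P,F)\ge\sqrt{\frac{\lambda_-}{\lambda_+}}\;N(P,F)=\frac{1-\epsilon}{1+\epsilon}\,N(P,F)\,.
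$$

## Appendix B: The Two Heavy States

**Equation (8).** Let $\bar g=(G_{22}+G_{33})/2$ and $R={\rm Re}\,X_{23}$. The components of (4) are

$$
G_{ii}X_{ii}+G_{23}R=P_{ii}\,,\qquad
\bar g\,(1-ix)\,X_{23}+\tfrac12G_{23}\,(X_{22}+X_{33})=P_{23}\,.
$$

Eliminating $X_{ii}$ gives $(1-ix)X_{23}=\widehat P/\bar g+\rho^2R$, and hence

$$
R=\frac{{\rm Re}[(1+ix)\widehat P\,]}{\bar g\,(1+x^2-\rho^2)}\,.
$$

Finally, ${\rm Tr}\,FX=\sum_iF_{ii}X_{ii}+2F_{23}R=\sigma_{\rm inc}+2\widehat FR$, which is (8).

**Equations (15) and (16).** For $F=f\mathbf 1$, put $a_i=P_{ii}/G_{ii}$. Then $\sigma_{\rm inc}=f(a_2+a_3)$ and $\widehat F=-f\bar g\,G_{23}/(G_{22}G_{33})$. Equation (8) becomes

$$
\frac\sigma{\sigma_{\rm inc}}=\frac{1-rc}{1-r^2}\,,\qquad
c=\frac{2\,{\rm sgn}(\rho)\,{\rm Re}[(1+ix)P_{23}]}{\sqrt{1+x^2}\,\sqrt{G_{22}G_{33}}\;(a_2+a_3)}\,.
$$

Positivity of $P$ gives $|P_{23}|\le\sqrt{G_{22}G_{33}\,a_2a_3}$, so $|c|\le1$. The values $c=\pm1$ are attained by rank-one matrices $P$ with $a_2=a_3$. For $P\propto\mathbf 1$ we have $c=0$.

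Next, $G-B\bar g\,\mathbf 1\ge0$ implies

$$
G_{23}^2\le G_{22}G_{33}-B(2-B)\,\bar g^2\le(1-B)^2\,G_{22}G_{33}\,.
$$

Thus $r\le|\rho|\le1-B$, with equality for $x=0$ and $G_{22}=G_{33}$. This proves (15) and (16). The extension to $f_-\mathbf 1\le F\le f_+\mathbf 1$ follows because $\sigma$ and $\sigma_{\rm inc}$ both increase with $F$.

**Equation (17).** Block inversion gives

$$
{\cal K}^{-1}=\frac{{\rm diag}(1,0,0)}d+U^T(s-{\cal H})^{-1}U\,,\qquad U=\big(-k/d\ \big|\ \mathbf 1_2\big)\,.
$$

The first term contributes to $T$ a matrix of norm $2/|d|$.

The last two columns of $V_f$ are orthogonal and have length $\sqrt2\,|\xi_f|$. The matrix $V_fU^T$ differs from this $2\times2$ block by a matrix of operator norm $\sqrt2\,\kappa$. Its smallest singular value is therefore at least $\sqrt2\,(|\xi_f|-\kappa)$.

Schur's inequality [19] states that ${\rm Tr}\,AA^\dagger$ is at least the sum of the squared moduli of the eigenvalues of $A$. Applying it to $(s-{\cal H})^{-1}$ and using the triangle inequality gives (17).

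## Appendix C: The Rescaled Rate

Let $P=p\mathbf 1$ and $F=f\mathbf 1$. The projectors $\Pi_a=z_az_a^T$ satisfy $\Pi_2+\Pi_3=\mathbf 1$, ${\rm Tr}\,\Pi_a=1$ and ${\rm Tr}\,\Pi_a\Pi_a^\dagger={\cal N}^2$. Writing $D=b_3+(b_2-b_3)\Pi_2$, we find for arbitrary $b_{2,3}$

$$
{\rm Tr}\,DD^\dagger=|b_2|^2+|b_3|^2+({\cal N}^2-1)\,|b_2-b_3|^2\,.\tag{C.1}
$$

The incoherent sum is ${\cal N}^2(|b_2|^2+|b_3|^2)$. Hence $1+\eta\ge1/{\cal N}^2$ for any choice of widths and any integration window.

Now let the propagators have widths $\nu\gamma_a$. Integrating (C.1) by residues gives

$$
1+\eta=\frac{1+({\cal N}^2-1)\,\omega(\nu)}{{\cal N}^2}\,,\qquad
\omega(\nu)=1-\frac{4\gamma_2\gamma_3}{(m_3^2-m_2^2)^2/\nu^2+(\gamma_2+\gamma_3)^2}\,.
$$

The true rate corresponds to $\nu=1$:

$$
\sigma=pf\left(\frac1{\gamma_2}+\frac1{\gamma_3}\right)\left[1+({\cal N}^2-1)\,\omega(1)\right].
$$

By (20), $\sum_a\sigma_aB_a={\cal N}pf\,(1/\gamma_2+1/\gamma_3)$. Therefore

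$$
\frac{\sigma_{\rm resc}}\sigma=\frac1{\cal N}\;\frac{1+({\cal N}^2-1)\,\omega(\nu)}{1+({\cal N}^2-1)\,\omega(1)}\,.
$$

Since $\omega$ is non-increasing, this ratio is at most $1/{\cal N}$ for every $\nu\ge1$. That includes $\nu=1$ and $\nu={\cal N}$, and proves (22).
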